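\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rb}{\overline{\rho}}

\begin{document}
\title[A converse to the optional sampling theorem]{A converse to the optional sampling theorem and some characteristic properties of stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikeghbali and Yor \cite{NY} asked whether a random time $\rho$ such that $\E[M_\infty\mid M_\rho]=M_\rho$ for every bounded martingale $M$ must be a stopping time. We show that it must, once two obvious obstructions are set aside, and that the orthogonality of $M_\rho$ and $M_\infty-M_\rho$ is already sufficient. This is a particular case of a converse to Doob's optional sampling theorem, valid in every filtration: we determine all families of random times which turn each bounded martingale into a martingale in its own filtration. We also construct such families on Wiener space, and we find all linear operators $Q$ which satisfy $\E[X\mid QX]=QX$ identically.
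\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(\Omega,\F,(\F_t)_{t\geq0},\Pb)$ satisfies the usual conditions, $\F_\infty=\bigvee_t\F_t$, and a random time is an $\F$-measurable variable with values in $[0,\infty]$. We write $\M$ for the space of bounded c\`adl\`ag $(\F_t)$-martingales, and $I$ for a totally ordered set with a least element $0$.

\begin{definition}\label{def}
Let $(\rho_u)_{u\in I}$ be random times, with $\rho_0=0$ and $\rho_u\leq\rho_v$ a.s. for $u\leq v$. We call $(\rho_u)$ a pseudo-time change if, for every $M\in\M$, the process $(M_{\rho_u})_{u\in I}$ is a martingale in its own filtration.
\end{definition}

\begin{remark}
The filtration in this definition varies with $M$, and the times $\rho_u$ are not assumed to be measurable with respect to it.
\end{remark}

By Doob's optional sampling theorem, stopping times yield pseudo-time changes. So do the stopping times of a larger filtration $(\G_t)$ in which $(\F_t)$ is immersed, that is, in which the $(\F_t)$-martingales remain martingales \cite{BY}. In the latter case, where the space may have been extended, we speak of a \emph{randomized time change}.

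Partial converses are known for a single time. Knight and Maisonneuve \cite{KM} proved that an $\F_\infty$-measurable time $\rho$ is a stopping time as soon as $\E[M_\infty\mid\F_\rho]=M_\rho$ for every $M\in\M$. On the other hand, D. Williams \cite{W} found a Brownian time which is not a stopping time and yet satisfies
\begin{equation}\label{pst}
\E M_\rho=\E M_0,\qquad M\in\M.
\end{equation}
Nikeghbali and Yor \cite{NY} named the solutions of (\ref{pst}) pseudo-stopping times and characterized them. These are the times for which the pair $(0,\rho)$ is a pseudo-time change. They also showed that $\F_\rho$ may be replaced by $\sigma\{M_\rho,\rho\}$ in the theorem of Knight and Maisonneuve, and asked (\cite{NY}, Section 2.3) whether stopping times are characterized by
\begin{equation}\label{question}
\E[M_\infty\mid M_\rho]=M_\rho\quad\text{on }\{\rho<\infty\},\qquad M\in\M.
\end{equation}

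Since then, Nikeghbali \cite{N} has studied the martingales for which the stopping theorems hold at a given random time. Aksamit and Li \cite{AL} have shown that $(\F_t)$ is immersed in a given larger filtration if and only if all the stopping times of the latter satisfy (\ref{pst}). To our knowledge, the question about (\ref{question}) has remained open. The difficulty is that the known argument integrates over the events $\{\rho\leq t\}$, to which (\ref{question}) gives no access. We have three purposes here:

\begin{itemize}
\item to answer this question;
\item to determine all pseudo-time changes, in an arbitrary filtration;
\item to find what an identity such as (\ref{question}) means in the absence of a filtration.
\end{itemize}

\bigskip

In Section 2, we prove the converse of the optional sampling theorem (Theorem \ref{main}). In the filtration of a Brownian motion, or of any non-deterministic L\'evy process, it implies that \emph{a pseudo-time change which tends to infinity is a randomized time change, and consists of stopping times if it is $\F_\infty$-measurable}. In a general filtration the same holds after the times have been moved back across the intervals where all martingales are constant. The answer to the question comes in a stronger form (Theorem \ref{answer}): with the same proviso, \emph{an $\F_\infty$-measurable time $\rho$ is a stopping time if and only if}
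\begin{equation}\label{pyth}
\E[M_\infty^2]=\E[M_\rho^2]+\E[(M_\infty-M_\rho)^2],\qquad M\in\M.
\end{equation}
We deduce that pseudo-stopping times form the only intermediate class which an identity $\E F(M_\rho,M_\infty)=0$, with $F$ continuous, can define (Theorem \ref{tri}).

\bigskip

In Section 3, we show that a pseudo-time change with finitely many terms agrees in law with a randomized one up to its last time. Conversely, on Wiener space, every randomized sequence with a finite limit can be imitated by functionals of the path.

\bigskip

In Section 4, we classify the linear operators such that $\E[X\mid QX]=QX$ for all $X$. They need not be conditional expectations, so the answer to the question is not a formal matter. The classification also yields a version of that answer for random sets.

\section{Some characteristic properties of pseudo-time changes}

\subsection{Basic facts about random times}

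We refer to \cite{DM} and \cite{J} for the general theory. All $\sigma$-fields are completed. For $M\in\M$ we put $\|M\|=\|M_\infty\|_{L^\infty}$. An optional process $z$ is extended to $t=\infty$ by an arbitrary $\F_\infty$-measurable variable, and $\F_\rho$ is generated by the variables $z_\rho$, with $z$ optional. If $A^\rho$ is the dual optional projection of $\one_{\{\rho\leq t\}}$, and ${}^oR$ is the optional projection of a bounded measurable process $R$, then
\begin{equation}\label{dual}
\E\left[{}^oR_\rho\,\one_{\{\rho<\infty\}}\right]=\E\Big[\int_{[0,\infty)}R_s\,dA^\rho_s\Big].
\end{equation}

There are two obvious ways in which (\ref{question}) can hold for a time which is not a stopping time. First, $\rho$ may be independent of $\F_\infty$; this is why $\F_\infty$-measurability is assumed in \cite{KM}. Second, $\rho$ may fall in an interval where nothing happens. For instance, let $\rho$ be uniform on $(0,1)$, and let $\F_t$ be trivial for $t<1$ and equal to $\sigma(\rho)$ for $t\geq1$; then $M_\rho=M_0$ for all $M$. The next definition removes the second obstruction.

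\begin{definition}
For $M\in\M$ and $t\in[0,\infty]$, let
\[
\ell_M(t)=\inf\{s\leq t:\ M\text{ is constant on }[s,t]\}.
\]
The reduced time associated with $\rho$ is $\rb=\operatorname*{ess\,sup}_{M\in\M}\ell_M(\rho)$.
\end{definition}

We have $\rb\leq\rho$. Since $\ell_M$ is nondecreasing, $\rho\leq\sigma$ implies $\rb\leq\overline{\sigma}$. By right continuity, each $M\in\M$ is a.s. constant on $[\rb,\rho]$, so that
\[
M_{t\wedge\rb}=M_{t\wedge\rho},\qquad 0\leq t\leq\infty.
\]

\begin{remark}\label{levy}
If there is an $(\F_t)$ Brownian motion or compensated Poisson process $N$, then $\rb=\rho$ for every $\rho$. Indeed, if $M$ is $N$ stopped at $T_n=\inf\{t:|N_t|\geq n\}$, then $\ell_M(t)=t\wedge T_n$. This covers the filtration of every non-deterministic L\'evy process.
\end{remark}

\begin{lemma}\label{field}
$\F_{\rb}=\sigma\{M_\rho;\ M\in\M\}$.
\end{lemma}

\begin{proof}
Call $\mathcal S$ the right hand side. As $M_\rho=M_{\rb}$, we have $\mathcal S\subset\F_{\rb}$. Since $\M$ is stable under stopping,
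\[
\{\ell_M(\rho)\leq s\}=\{M_{r\wedge\rho}=M_\rho\text{ for all rational }r\geq s\}\in\mathcal S,
\]
and so $\rb$ is $\mathcal S$-measurable.

Let $T$ be a stopping time and $M_t=\E[e^{-T}\mid\F_t]$. At a finite stopping time $S$, we have $M_S=e^{-T}\geq e^{-S}$ on $\{T\leq S\}$ and $M_S<e^{-S}$ on $\{T>S\}$. By the optional section theorem, the sets $\{T\leq t\}$ and $\{M_t\geq e^{-t}\}$ are indistinguishable on $[0,\infty)$. Hence
\[
\{T\leq\rb<\infty\}=\{M_\rho\geq e^{-\rb},\ \rb<\infty\}\in\mathcal S.
\]
These events generate $\F_{\rb}$, together with the $\mathcal S$-measurable variables $M_\infty\one_{\{\rb=\infty\}}=M_\rho\one_{\{\rb=\infty\}}$, $M\in\M$.
\end{proof}

\subsection{From one martingale to all martingales}

For an integer $m\geq1$, let $0=t_0<t_1<\dots<t_p=\infty$ be the subdivision formed by $\infty$ and the multiples of $2^{-m}$ in $[0,m]$. For $s<\infty$, let $s^+$ be the first point of the subdivision strictly after $s$; thus $s^+\downarrow s$ as $m\to\infty$. We decompose $N\in\M$ as $N=\sum_{a=0}^p\Pi_aN$, where the martingales $\Pi_aN\in\M$ are given by
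\[
(\Pi_0N)_t=N_0,\qquad(\Pi_aN)_t=N_{t\wedge t_a}-N_{t\wedge t_{a-1}}\quad(a\geq1).
\]

Polarization only recovers the symmetric part of a multilinear form. Our first step shows that, for the forms we need, the symmetric part determines the whole. For $n=2$, the idea is that a triangular operator with zero diagonal is determined by its real part, as in the theory of Volterra operators \cite{GK}.

\begin{lemma}\label{polar}
Let $\rho_1\leq\dots\leq\rho_n$ be random times, $n\geq2$. Put $D_1N=N_{\rho_1}$ and $D_jN=N_{\rho_j}-N_{\rho_{j-1}}$ for $j\geq2$. If $\E[D_1M\cdots D_nM]=0$ for every $M\in\M$, then
\[
\E[D_1N^1\cdots D_nN^n]=0\qquad\text{for all }N^1,\dots,N^n\in\M.
\]
\end{lemma}

\begin{proof}
We first note that, for $N,N'\in\M$, $j<n$ and $a\geq b$,
\begin{equation}\label{triang}
D_j\Pi_aN\cdot D_{j+1}\Pi_bN'\neq0\quad\Longrightarrow\quad a=b\geq1\ \text{ and }\ t_{a-1}<\rho_j<t_a.
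\end{equation}
Indeed, the second factor vanishes unless $b\geq1$ and $\rho_j<t_b$. Then $a\geq1$, and the first factor vanishes unless $\rho_j>t_{a-1}$.

For $\mathbf a=(a_1,\dots,a_n)$, put $\Gamma_{\mathbf a}=\prod_jD_j\Pi_{a_j}N^j$, so that $\prod_jD_jN^j=\sum_{\mathbf a}\Gamma_{\mathbf a}$. If $a_j>a_{j+1}$ for some $j$, then $\Gamma_{\mathbf a}=0$ by (\ref{triang}). If $a_1<\dots<a_n$, we apply the hypothesis to $M=\sum_j\lambda_j\Pi_{a_j}N^j$. The coefficient of $\lambda_1\cdots\lambda_n$ gives
\[
\sum_{w}\E\Big[\prod_jD_j\Pi_{a_{w(j)}}N^{w(j)}\Big]=0,
\]
where $w$ runs over the permutations of $\{1,\dots,n\}$. By (\ref{triang}) only the identity contributes, and thus $\E\Gamma_{\mathbf a}=0$.

We are left with the $\mathbf a$ which have two equal consecutive entries. By inclusion and exclusion,
\[
\E\Big[\prod_jD_jN^j\Big]=\sum_{\emptyset\neq J\subset\{1,\dots,n-1\}}(-1)^{|J|+1}\E S_J,
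\]
where $S_J$ is the sum of the $\Gamma_{\mathbf a}$ such that $a_j=a_{j+1}$ for all $j\in J$. Joining $j$ to $j+1$ for each $j\in J$ divides $\{1,\dots,n\}$ into blocks $\beta$, and
\[
S_J=\prod_\beta\Big(\sum_{a=0}^p\ \prod_{i\in\beta}D_i\Pi_aN^i\Big).
\]
The factor of a block $\{i\}$ is $D_iN^i$. If a block contains $j$ and $j+1$, then by (\ref{triang}) its sum has at most one nonzero term, for which $t_{a-1}<\rho_j<t_a=\rho_j^+$. Its factor is therefore bounded in absolute value by
\[
C\,\big|N^{j+1}_{\rho_{j+1}\wedge\rho_j^+}-N^{j+1}_{\rho_j}\big|\,\one_{\{\rho_j<\infty\}},
\]
with $C$ independent of $m$. This tends to $0$ as $m\to\infty$, by right continuity. Since $J\neq\emptyset$, there is at least one such block, and $\E S_J\to0$ by bounded convergence.
\end{proof}

The variables $N_\rho$, $N\in\M$, are in general not dense in $L^1(\F_{\rb})$ (see \cite{NY}, Section 2.4). Our second step shows that they nevertheless suffice as test variables.

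\begin{lemma}\label{mult}
Let $\rho\leq\tau\leq\sigma$ be random times, and $\xi$ a bounded random variable such that
\begin{equation}\label{hyp}
\E[\xi N_\rho(M_\sigma-M_\tau)]=0\qquad\text{for all }N,M\in\M.
\end{equation}
Then $\E[\xi\zeta(M_\sigma-M_\tau)]=0$ for all $M\in\M$ and all bounded $\F_{\rb}$-measurable $\zeta$.
\end{lemma}

\begin{proof}
It is enough to show that $\xi K_\rho$ again satisfies (\ref{hyp}), for each $K\in\M$. By iteration the conclusion then holds for $\zeta=K^1_\rho\cdots K^k_\rho$, and the general case follows from Lemma \ref{field} and the monotone class theorem.

Fix $K,M,N\in\M$. Let $W^a\in\M$ have terminal value $K_{t_a}M_\infty$, so that $W^a_s=K_{t_a}M_s$ for $s\geq t_a$. Let $L=\sum_{a\geq1}N_{t_{a-1}}\Pi_aK$, which belongs to $\M$. Summation by parts gives
\[
N_tK_t-L_t=\sum_{a=0}^p(\Pi_aN)_t\,K_{t\wedge t_a}.
\]
For $\theta=\tau$ or $\theta=\sigma$, put
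\begin{align*}
e_\theta&=\sum_{a=0}^p(\Pi_aN)_\rho W^a_\theta-(N_\rho K_\rho-L_\rho)M_\theta\\
&=\sum_{a=0}^p(\Pi_aN)_\rho\big(W^a_\theta-K_{\rho\wedge t_a}M_\theta\big).
\end{align*}
Applying (\ref{hyp}) to the pairs $(\Pi_aN,W^a)$ and $(L,M)$, we obtain
\[
\E[\xi K_\rho N_\rho(M_\sigma-M_\tau)]=\E[\xi(e_\tau-e_\sigma)].
\]
It remains to prove that $\E|e_\theta|\to0$ as $m\to\infty$.

In the second expression of $e_\theta$, the term of index $a$ vanishes if $t_a\leq\rho$, because $\rho\leq\theta$. It also vanishes if $a\geq1$ and $\rho\leq t_{a-1}$. Thus $e_\theta=0$ on $\{\rho=\infty\}$, and otherwise only a term with $t_{a-1}<\rho<t_a=\rho^+$ can remain. In particular $|e_\theta|\leq4\|N\|\|K\|\|M\|$.

On $\{\rho<\theta\}$ we have $\rho^+\leq\theta$ for large $m$, and then
\[
|e_\theta|\leq2\|N\|\|M\|\,|K_{\rho^+}-K_\rho|\longrightarrow0.
\]
So bounded convergence applies on this event. To treat $\{\rho=\theta<\infty\}$, note that on $[t_{a-1},t_a)$ the process $W^a_s-K_sM_s$ is the optional projection of $M_\infty(K_{s^+}-K_s)$. Its absolute value is thus at most $\|M\|\,{}^oR_s$, where $R_s=|K_{s^+}-K_s|$. By (\ref{dual}),
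\[
\E\big[|e_\theta|\one_{\{\rho=\theta<\infty\}}\big]\leq2\|N\|\|M\|\ \E\Big[\int_{[0,\infty)}|K_{s^+}-K_s|\,dA^\rho_s\Big],
\]
which tends to $0$ by right continuity and dominated convergence.
\end{proof}

\begin{proposition}\label{finite}
Let $\rho_1\leq\dots\leq\rho_n$ be random times, $n\geq2$. Assume that
\begin{equation}\label{moments}
\E\Big[M_{\rho_{u_1}}\prod_{j=2}^k\big(M_{\rho_{u_j}}-M_{\rho_{u_{j-1}}}\big)\Big]=0
\end{equation}
for all $M\in\M$, $k\geq2$ and $u_1<\dots<u_k$. Then, for every $M\in\M$,
\[
\E\big[M_{\rho_n}\mid\F_{\rb_1}\vee\dots\vee\F_{\rb_{n-1}}\big]=M_{\rho_{n-1}}.
\]
\end{proposition}

\begin{proof}
We argue by induction on $n$. By Lemma \ref{polar},
\[
\E[D_1N^1\cdots D_{n-1}N^{n-1}\,D_nM]=0.
\]
Expanding the first $n-1$ factors gives $N^1_{\rho_1}\cdots N^{n-1}_{\rho_{n-1}}$ and, if $n\geq3$, some other terms. Let $\zeta$ be one of these, and let $i$ be the largest index for which the factor $-N^i_{\rho_{i-1}}$ was chosen. Then $\rho_i$ does not appear in $\zeta$, so $\zeta$ is measurable with respect to $\bigvee_{j<n,\,j\neq i}\F_{\rb_j}$.

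If $i<n-1$, the induction hypothesis for the family without $\rho_i$ gives $\E[\zeta D_nM]=0$. If $i=n-1$, we apply it to the family without $\rho_{n-1}$ and to the family without $\rho_n$, and get
\[
\E[\zeta M_{\rho_n}]=\E[\zeta M_{\rho_{n-2}}]=\E[\zeta M_{\rho_{n-1}}].
\]
So again $\E[\zeta D_nM]=0$. Consequently, for all $N^1,\dots,N^{n-1},M\in\M$,
\[
\E\big[N^1_{\rho_1}\cdots N^{n-1}_{\rho_{n-1}}(M_{\rho_n}-M_{\rho_{n-1}})\big]=0.
\]

For $j=1,\dots,n-1$ in turn, we now use Lemma \ref{mult} with $(\rho,\tau,\sigma)=(\rho_j,\rho_{n-1},\rho_n)$, taking for $\xi$ the product of the other $n-2$ test variables. This replaces each $N^j_{\rho_j}$ by an arbitrary bounded $\F_{\rb_j}$-measurable variable. The monotone class theorem ends the proof.
\end{proof}

\subsection{The converse of the optional sampling theorem}

Let $(\rho_u)_{u\in I}$ be a nondecreasing family of random times with $\rho_0=0$. We put $\mathcal H_u=\bigvee_{v\leq u}\F_{\rb_v}$. We denote by $(\G_t)$ the progressive enlargement of $(\F_t)$ by the reduced times, that is, the smallest right continuous filtration which contains $(\F_t)$ and makes every $\rb_u$ a stopping time.

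\begin{theorem}\label{main}
There is equivalence between the following properties:
\begin{enumerate}
\item $(\rho_u)$ is a pseudo-time change;
\item (\ref{moments}) holds for all $M\in\M$, $k\geq2$ and $u_1<\dots<u_k$ in $I$;
\item for every $M\in\M$, $(M_{\rho_u})_{u\in I}$ is an $(\mathcal H_u)$-martingale;
\item for every $M\in\M$ and $u\in I$, $(M_{t\wedge\rho_u})_{t\geq0}$ is a $(\G_t)$-martingale.

\medskip\noindent When $\operatorname*{ess\,sup}_u\rho_u=\infty$ a.s., they are also equivalent to

\item $(\F_t)$ is immersed in $(\G_t)$.

\medskip\noindent When, in addition, every $\rho_u$ is $\F_\infty$-measurable, they are equivalent to

\item every $\rb_u$ is an $(\F_t)$-stopping time.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The last increment in (\ref{moments}) is orthogonal to the bounded functions of the preceding values.

$(2)\Rightarrow(3)$. This follows from Proposition \ref{finite}, applied to the finite subfamilies, and from the monotone class theorem.

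$(3)\Rightarrow(4)$. Fix $M$, $u$ and $t<\infty$. Let $\G^0_t$ be generated by the $\pi$-system of the events $F\cap C$, where $F\in\F_t$ and
\[
C=\{\rb_{v_1}\leq s_1,\dots,\rb_{v_k}\leq s_k\},\qquad v_1<\dots<v_k,\quad s_1,\dots,s_k\leq t.
\]
(The case $C=\Omega$ is included, since $\rho_0=0$.) The martingale $Y_s=\one_F(M_s-M_{s\wedge t})$ belongs to $\M$ and vanishes on $[0,t]$. Hence $Y_{\rho_w}=Y_{\rb_w}=0$ on $C$, for every $w\leq v_k$. If $u>v_k$, then (3) gives $\E[\one_CY_{\rho_u}]=\E[\one_CY_{\rho_{v_k}}]$, because $C\in\mathcal H_{v_k}$. So, whatever $u$,
\begin{equation}\label{key}
\E[\one_{F\cap C}(M_{\rho_u}-M_{t\wedge\rho_u})]=\E[\one_CY_{\rho_u}]=0.
\end{equation}
As $M_{t\wedge\rho_u}=M_{t\wedge\rb_u}$ is $\G^0_t$-measurable, the stopped process is a $(\G^0_t)$-martingale. Being bounded and right continuous, it is a martingale for $\G_t=\G^0_{t+}$.

$(4)\Rightarrow(1)$. For $v\leq u$, optional stopping in $(\G_t)$ gives $\E[M_{\rho_u}\mid\G_{\rb_v}]=M_{\rho_v}$. Moreover $M_{\rho_w}$ is $\G_{\rb_v}$-measurable for all $w\leq v$.

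$(4)\Leftrightarrow(5)$. Choose $u_n$ such that $\rho_{u_n}\uparrow\infty$ a.s. Then $M_{t\wedge\rho_{u_n}}\to M_t$ boundedly. Under (4), every $M\in\M$ is therefore a $(\G_t)$-martingale, which is immersion. For the converse, stop $M$ at $\rb_u$.

$(5)\Leftrightarrow(6)$. The event $C=\{\rb_u\leq t\}$ now belongs to $\G_t\cap\F_\infty$. Under (5),
\[
\one_C=\E[\one_C\mid\G_t]=\E[\one_C\mid\F_t],
\]
so that $C\in\F_t$. Conversely, (6) means that $\G_t=\F_t$.
\end{proof}

For a pair $(0,\rho)$, the equivalence of (1) and (4) is essentially the characterization of pseudo-stopping times in \cite{NY}, Theorem 1.

\begin{remark}
Monotonicity is no real restriction in Definition \ref{def}: if two random times satisfy $\E[M_\sigma\mid M_\rho]=M_\rho$ for all $M\in\M$, then $\rb\leq\overline\sigma$. Indeed, let $T$ be a stopping time, and let $N\in\M$ have terminal value $\one_E$, with $E\in\F_T$. On $\{T\leq\rho\}$ we have $N_\rho=\one_E$, which forces $N_\sigma=\one_E$ because $0\leq N\leq1$. By uniform approximation, $M_{\sigma\wedge T}=M_T$ on $\{T\leq\rho\}$, for all $M\in\M$. Letting $T$ run through the rationals and through a sequence exhausting the jumps of $M$, we see that $M$ is constant on $[\sigma,\rho]$ when $\sigma<\rho$. Hence $\ell_M(\rho)\leq\ell_M(\sigma)$ a.s.
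\end{remark}

\begin{example}
No bound on $k$ can be imposed in property (2). Let $(\F_t)$ be the filtration of a Brownian motion $B$, let $k\geq3$, and let $\varepsilon$ be the sign of $B_{k+1}-B_k$. Take fair signs $\varepsilon_1,\dots,\varepsilon_{k-2}$, independent of each other and of $\F_\infty$, and set
\[
\varepsilon_{k-1}=\varepsilon\,\varepsilon_1\cdots\varepsilon_{k-2},\qquad\rho_j=j+\varepsilon_j/3\quad(1\leq j<k),\qquad\rho_k=\infty.
\]
If one of $\rho_1,\dots,\rho_{k-1}$ is omitted, the remaining family is independent of $\F_\infty$. If $\rho_k$ is omitted, it is bounded by $k$ and independent of $\F_k$. So the identities (\ref{moments}) with fewer than $k$ factors hold. But property (3) fails for the martingale with terminal value $\varepsilon$, since $\varepsilon$ is $\mathcal H_{k-1}$-measurable.
\end{example}

\subsection{Around the question of Nikeghbali and Yor}

\begin{theorem}\label{answer}
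For a random time $\rho$, the following are equivalent:
\begin{enumerate}
\item $\E[M_\infty M_\rho]=\E[M_\rho^2]$ for every $M\in\M$, i.e. (\ref{pyth}) holds;
\item $\E[M_\infty\mid M_\rho]=M_\rho$ on $\{\rho<\infty\}$, for every $M\in\M$;
\item $\E[M_\infty\mid\F_{\rb}]=M_\rho$ for every $M\in\M$;
\item $(\F_t)$ is immersed in its progressive enlargement by $\rb$.

\medskip\noindent When $\rho$ is $\F_\infty$-measurable, they are also equivalent to

\item $\rb$ is an $(\F_t)$-stopping time.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(3)$. Apply Proposition \ref{finite} to the pair $(\rho,\infty)$.

$(3)\Rightarrow(2)$. Condition on $M_\rho$.

$(2)\Rightarrow(1)$. The variable $\delta=\E[M_\infty-M_\rho\mid M_\rho]$ vanishes on $\{\rho<\infty\}$, while $M_\infty-M_\rho$ vanishes on $\{\rho=\infty\}$. Hence $\E[\delta^2]=\E[\delta(M_\infty-M_\rho)]=0$, and $\E[M_\rho(M_\infty-M_\rho)]=\E[M_\rho\delta]=0$.

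Finally, since $\F_0\subset\F_{\rb}$, property (3) is equivalent to property (3) of Theorem \ref{main} for the family $(0,\rho,\infty)$. That theorem gives the equivalence with (4) and (5).
\end{proof}

With Remark \ref{levy}, we obtain:

\begin{corollary}
In the filtration of a Brownian motion, or of any non-deterministic L\'evy process, each of (\ref{question}) and (\ref{pyth}) characterizes the stopping times among the $\F_\infty$-measurable random times.
\end{corollary}

\begin{remark}
If $\rho$ does not have the properties of Theorem \ref{answer}, then $M\mapsto\E[M_\rho(M_\infty-M_\rho)]$ is a nonzero continuous quadratic form on $\M$. So $\E[M_\infty\mid M_\rho]=M_\rho$ fails on a dense open subset of $\M$. This applies to D. Williams' time.
\end{remark}

\subsection{Further identities}

One may try to define other classes of random times by retaining, in place of (\ref{pst}), some other consequence of the stopping theorem. For identities bearing on the pair $(M_\rho,M_\infty)$, nothing new appears.

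\begin{theorem}\label{tri}
Let $F:\mathbb R^2\to\mathbb R$ be continuous, with $\E F(M_T,M_\infty)=0$ for all stopping times $T$ and all bounded martingales $M$ of the Brownian filtration. Then $F(x,y)=h(x)(y-x)$ for a continuous function $h$. In an arbitrary filtration, the random times $\rho$ such that $\E F(M_\rho,M_\infty)=0$ for every $M\in\M$ are:
\begin{enumerate}
\item all random times, if $h=0$;
\item the pseudo-stopping times, if $h$ is a nonzero constant;
\item the times described in Theorem \ref{answer}, if $h$ is not constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $T=0$. Constant martingales give $F(x,x)=0$. For $y<x<y'$, a martingale starting from $x$ and ending in $\{y,y'\}$ gives
\[
\frac{F(x,y)}{y-x}=\frac{F(x,y')}{y'-x}.
\]
So $F$ has the stated form, with $h(x)=F(x,x+1)$. The first two cases are now clear.

In the third, property (3) of Theorem \ref{answer} implies the identity. Conversely, the identity applied to $aM+c$, with $a\neq0$, gives
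\[
\E[h(aM_\rho+c)(M_\infty-M_\rho)]=0,
\]
and this extends to $a=0$ by continuity. Convolving in $c$ with a smooth function of compact support, we may assume that $h$ is smooth and still not constant. Choose $c$ with $h'(c)\neq0$ and differentiate at $a=0$. We get $\E[M_\rho(M_\infty-M_\rho)]=0$.
\end{proof}

\section{A systematic construction of pseudo-time changes}

Theorem \ref{main} leaves room for examples such as D. Williams' only when the times do not tend to infinity. We now describe these examples.

\subsection{The link with randomized time changes}

Let $\boldsymbol\rho=(\rho_k)$ and $\boldsymbol\tau=(\tau_k)$ be nondecreasing sequences of random times starting from $0$, of the same finite or infinite length, with suprema $\rho$ and $\tau$. We say that they \emph{agree up to their last time} if
\begin{equation}\label{agree}
\E[f(\boldsymbol\rho)z_\rho]=\E[f(\boldsymbol\tau)z_\tau]
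\end{equation}
for all bounded Borel $f$ and all bounded $(\F_t)$-optional $z$.

In that case $(M_{\rho_k})_k$ and $(M_{\tau_k})_k$ have the same law, for each $M\in\M$. Indeed, (\ref{agree}) extends to the bounded functions of $(\mathbf s,t,\omega)$ which are measurable for the product of the Borel and optional $\sigma$-fields, and $M_{s_k\wedge t}(\omega)$ is such a function. Hence one sequence is a pseudo-time change if and only if the other is.

For one time, the link with randomized stopping times is in \cite{NY}, Section 3.4; see also Kardaras \cite{K}. Theorem \ref{main} allows us to extend it.

\begin{proposition}\label{rand}
A sequence $0=\rho_0\leq\dots\leq\rho_n$ is a pseudo-time change if and only if $\overline{\boldsymbol\rho}=(\rb_0,\dots,\rb_n)$ agrees with a randomized time change up to its last time.
\end{proposition}

\begin{proof}
The condition is sufficient, by the above. Conversely, assume that we have a pseudo-time change. For $X\in L^\infty(\F_\infty)$, let $M^X\in\M$ have terminal value $X$. We have $\E|M^X_{\rho_n}|\leq\E M^{|X|}_{\rho_n}=\E|X|$. So for each bounded Borel $f$ there is a unique $\Lambda f\in L^\infty(\F_\infty)$ such that
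\[
\E[X\Lambda f]=\E[f(\overline{\boldsymbol\rho})M^X_{\rho_n}]\qquad\text{for all }X.
\]
The map $\Lambda$ is linear, positive and continuous along bounded monotone sequences, and $\Lambda1=1$. As in the construction of regular conditional laws, it is given by a Markov kernel from $(\Omega,\F_\infty)$ to $[0,\infty]^{n+1}$. Draw $\boldsymbol\tau$ from this kernel, on the product space. Then
\begin{equation}\label{twin}
\E[f(\boldsymbol\tau)X]=\E[f(\overline{\boldsymbol\rho})M^X_{\rb_n}].
\end{equation}
Taking $X=1$, we see that $\boldsymbol\tau$ is nondecreasing and that $\tau_0=0$.

By the monotone class theorem, (\ref{twin}) gives $\E[f(\boldsymbol\tau)R_{\tau_n}]=\E[f(\overline{\boldsymbol\rho})\,{}^oR_{\rb_n}]$ for every bounded $\mathcal B([0,\infty])\otimes\F_\infty$-measurable $R$, with ${}^oR_\infty=R_\infty$. For optional $R$, this is (\ref{agree}).

Finally, let $F$, $C$ and $Y$ be as in (\ref{key}), and let $C'$ be defined like $C$, with $\boldsymbol\tau$ in place of $\overline{\boldsymbol\rho}$. By (\ref{twin}) and (\ref{key}),
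\[
\E[\one_{F\cap C'}(M_\infty-M_t)]=\E[\one_{C'}Y_\infty]=\E[\one_CY_{\rho_n}]=0.
\]
Thus $(\F_t)$ is immersed in its progressive enlargement by $\boldsymbol\tau$.
\end{proof}

\subsection{Removing the randomization}

In this subsection we assume that, for each integer $n\geq1$, there is an $\F_\infty$-measurable uniform variable $\eta_n$ which is independent of $\F_n$. This holds in the filtrations of Remark \ref{levy}. The next result is a purification in the sense of Dvoretzky, Wald and Wolfowitz \cite{DWW}, and the extreme point argument is that of Lindenstrauss \cite{L}.

\begin{theorem}\label{pure}
Let $\boldsymbol\tau$ be a nondecreasing sequence of random times starting from $0$, possibly defined on an extension of the space, whose supremum $\tau$ is a.s. finite. Then some $\F_\infty$-measurable sequence $\boldsymbol\rho$ agrees with $\boldsymbol\tau$ up to its last time. In particular, if $\boldsymbol\tau$ is a randomized time change, then $\boldsymbol\rho$ is a pseudo-time change.
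\end{theorem}

\begin{proof}
Let $E\in\F_\infty$ with $\Pb(E)>0$. Under $\Pb(\cdot\mid E)$, the conditional law of $\eta_n$ given $\F_n$ is absolutely continuous. Evaluating its distribution function at $\eta_n$, we get an $\F_\infty$-measurable variable $U_{n,E}$ which, under $\Pb(\cdot\mid E)$, is uniform and independent of $\F_n$.

Put $C_n=\{n-1\leq\tau<n\}$ and $p_n=\Pb[C_n\mid\F_n]$. Let $\mathcal K$ be the set of sequences $(q_n)$ of $\F_\infty$-measurable variables such that
\[
q_n\geq0,\qquad\sum_nq_n\leq1,\qquad\E[q_n\mid\F_n]=p_n.
\]
It contains $(\Pb[C_n\mid\F_\infty])_n$, it is convex, and it is compact for the product of the weak topologies of $L^2$. So it has an extreme point $(q_n)$. Since $\sum_n\E p_n=1$, we have $\sum_nq_n=1$.

Suppose that $E=\{q_m\wedge q_n>\varepsilon\}$ has positive probability for some $m<n$ and $\varepsilon>0$. The variable $g=\varepsilon(2U_{n,E}-1)\one_E$ is nonzero and satisfies $\E[g\mid\F_n]=0$. Replacing $(q_m,q_n)$ by $(q_m\pm g,q_n\mp g)$ gives two points of $\mathcal K$, which contradicts extremality. Hence $q_n=\one_{E_n}$ for a partition $(E_n)$ of $\Omega$.

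When $\Pb(C_n)>0$, let $\kappa_n(\omega,\cdot)$ be a regular conditional law of $\boldsymbol\tau$ given $\F_n$, under $\Pb(\cdot\mid C_n)$. There is an $\F_n\otimes\mathcal B([0,1])$-measurable map $\Phi_n$ such that $\Phi_n(\omega,\cdot)$ sends Lebesgue measure to $\kappa_n(\omega,\cdot)$. On $E_n$, set $\boldsymbol\rho=\Phi_n(\omega,U_{n,E_n})$. An optional process restricted to $[0,n]$ is $\mathcal B([0,n])\otimes\F_n$-measurable. Therefore
\[
\E[f(\boldsymbol\rho)z_\rho\one_{E_n}]=\E\Big[p_n\int f(\mathbf s)\,z_{\sup_ks_k}\,\kappa_n(d\mathbf s)\Big]=\E[f(\boldsymbol\tau)z_\tau\one_{C_n}].
\]
Summing over $n$ gives (\ref{agree}).
\end{proof}

In particular, the Az\'ema supermartingale of any finite random time is also that of an $\F_\infty$-measurable one. The following case was considered in \cite{NY}, Section 3.3, for continuous $A$ and continuous martingales.

\begin{corollary}
Let $A$ be adapted, right continuous, nonnegative and nondecreasing, with $\lim_{t\to\infty}A_t=1$. Then $A=A^\rho$ for some finite $\F_\infty$-measurable pseudo-stopping time $\rho$.
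\end{corollary}

\begin{proof}
Apply Theorem \ref{pure} to $(0,\tau)$, where $\tau=\inf\{t:A_t\geq\Theta\}$ and $\Theta$ is uniform and independent of $\F_\infty$. Then $A^\rho=A^\tau=A$, and $\E M_\rho=\E M_\tau=\E M_0$ for $M\in\M$.
\end{proof}

On Wiener space there is thus a sharp contrast. Every randomized sequence with a finite limit is imitated by a pseudo-time change made of functionals of the path. But such a pseudo-time change cannot tend to infinity unless it consists of stopping times.

\section{An analogue without time: self-consistent operators}

We now work on a probability space $(\Omega,\F,\Pb)$ with no filtration. Borrowing a word from \cite{TF}, we say that a linear map $Q:L^\infty\to L^1$ is \emph{self-consistent} if
\[
\E[X\mid QX]=QX\qquad\text{for every }X\in L^\infty.
\]
Conditional expectations are self-consistent. When $\F=\F_\infty$, condition (\ref{question}) says that $M_\infty\mapsto M_\rho$ is self-consistent.

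Let $\mathcal C$ be the set of $C^1$ functions on $\mathbb R$ with bounded derivative. By a \emph{semiflow} on a $\sigma$-field $\A\subset\F$, we mean a strongly continuous semigroup $(V_s)_{s\geq0}$ of linear isometries of $L^2(\A)$ such that $V_sh(Y)=h(V_sY)$ for all $h\in\mathcal C$ and $Y\in L^2(\A)$. The model is $V_sY=Y\circ\theta_s$, with $(\theta_s)$ a semigroup of measure preserving maps. We have $V_s1=1$, so $V_s$ preserves expectations, and $V_sY$ has the same law as $Y$.

\begin{theorem}\label{reynolds}
A linear map $Q$ is self-consistent if and only if there are a $\sigma$-field $\A$ and a semiflow $(V_s)$ on $\A$ such that
\begin{equation}\label{rep}
QX=\int_0^\infty e^{-s}\,V_s\E[X\mid\A]\,ds.
\end{equation}
One may take $\A=\sigma\{QX;\ X\in L^\infty\}$.
\end{theorem}

Operators of the form (\ref{rep}) were obtained by Rota \cite{R} from a different hypothesis, the algebraic Reynolds identity of turbulence theory. The idea of viewing such an operator as the resolvent of a derivation is his.

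\begin{proof}
We shall use the following consequence of dominated convergence: if $s\mapsto Y_s$ is differentiable in $L^2$ and $h\in\mathcal C$, then $h(Y_s)$ has derivative $h'(Y_s)\dot Y_s$ in $L^2$.

Assume (\ref{rep}), and put $Y=QX$. Then $V_rY=e^r\int_r^\infty e^{-s}V_s\E[X\mid\A]\,ds$, whose derivative at $r=0$ is $Y-\E[X\mid\A]$. As $\E h(V_rY)$ is constant, we get $\E[h'(Y)(Y-X)]=0$. Since $h'$ is an arbitrary bounded continuous function, $Q$ is self-consistent.

Conversely, let $Q$ be self-consistent. By Jensen's inequality it extends to a contraction of $L^2$, and by continuity
\begin{equation}\label{sc}
\E[(X-QX)h(QX)]=0,\qquad X\in L^2,\ h\in\mathcal C.
\end{equation}
Replacing $X$ by $X+\varepsilon X'$ and differentiating at $\varepsilon=0$, we obtain
\begin{equation}\label{diff}
\E[(X'-QX')h(QX)]+\E[(X-QX)h'(QX)\,QX']=0.
\end{equation}

Let $\A=\sigma\{QX;\ X\in L^\infty\}$ and $H=L^2(\A)$. The range of $Q$ is a vector space, so the variables $\cos(QX)$ and $\sin(QX)$ are total in $H$. Hence (\ref{diff}) shows that $\ker Q\subset H^\perp$. On the other hand, (\ref{sc}) gives $\langle X,QX\rangle=\|QX\|_2^2$. Therefore
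\[
(\operatorname{ran}Q)^\perp\subset\ker Q\subset H^\perp\subset(\operatorname{ran}Q)^\perp.
\]
It follows that $QX=Q\E[X\mid\A]$, and that $Q$ is injective on $H$, with dense range in $H$.

On this range, define $\mathcal L(QX)=QX-X$, for $X\in H$. Then $\langle\mathcal LY,Y\rangle=0$, and $\mathrm{Id}-\mathcal L$ maps onto $H$, with inverse $Q$. By the Lumer--Phillips theorem \cite{LP}, a densely defined operator such that $\langle\mathcal LY,Y\rangle\leq0$ and $\mathrm{Id}-\mathcal L$ is onto generates a strongly continuous contraction semigroup $(V_s)$. The resolvent formula then gives (\ref{rep}).

It remains to see that $(V_s)$ is a semiflow. For $Y,Y'$ in the domain of $\mathcal L$, (\ref{diff}) reads
\[
\langle\mathcal LY',h(Y)\rangle+\langle Y',h'(Y)\mathcal LY\rangle=0.
\]
This domain is invariant under $V_s$, so $s\mapsto\langle V_sY',h(V_sY)\rangle$ has derivative zero. By density,
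\[
\langle V_sY',h(V_sY)\rangle=\langle Y',h(Y)\rangle,\qquad Y,Y'\in H,\ h\in\mathcal C.
\]
With $h(x)=x$, we see that $V_s$ is an isometry. With $h=1$ and $Y'=1$, we get $V_s1=1$. With $Y'=1$ and any $h$, we find that $V_sY$ has the law of $Y$. Finally, $Y'=h(Y)$ gives
\[
\langle V_sh(Y),h(V_sY)\rangle=\|h(Y)\|_2^2=\|V_sh(Y)\|_2^2=\|h(V_sY)\|_2^2,
\]
whence $V_sh(Y)=h(V_sY)$.
\end{proof}

\begin{example}
On the circle with its uniform law, $QX(\omega)=\int_0^\infty e^{-s}X(\omega+s)\,ds$ is self-consistent. It is injective and different from the identity, so it is not a conditional expectation.
\end{example}

Such examples disappear when $Q$ is determined by the events which it rules out.

\begin{corollary}\label{zeros}
Let $Q$ be self-consistent. If $\A=\sigma\{QX;\ X\in L^\infty\}$ is generated by the events $\{QX=0\}$, with $X$ bounded and nonnegative, then $Q=\E[\,\cdot\mid\A]$.
\end{corollary}

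\begin{proof}
Let $X\geq0$ and $Y=QX$. From (\ref{rep}), $0\leq V_sY\leq e^sY$. Thus $\{Y=0\}\subset\{V_sY=0\}$, and the two events are equal since they have the same probability. Using $h(y)=(1+ky^2)^{-1}$ and letting $k\to\infty$, we get $V_s\one_{\{Y=0\}}=\one_{\{Y=0\}}$. These events include $\Omega$ and form a $\pi$-system, because
\[
\{QX=0\}\cap\{QX'=0\}=\{Q(X+X')=0\}.
\]
Hence $V_s$ is the identity of $L^2(\A)$.
\end{proof}

This criterion does not require a totally ordered time. We end with the resulting answer to the question of \cite{NY} for random sets.

\begin{proposition}
Let $\eta$ be a Poisson process of unit intensity on $\mathbb R^d$, on its canonical space. Let $S=S(\eta)$ be a random closed set which is the closure of its interior. For bounded measurable $f$, put
\[
Qf(\eta)=\int f\big(\eta|_{S(\eta)}+\eta'|_{S(\eta)^c}\big)\,\Pb(d\eta').
\]
Then $\E[f\mid Qf]=Qf$ for all $f$ if and only if the strong Markov property holds at $S$, that is, $\E[f\mid S,\eta|_S]=Qf$ for all $f$.
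\end{proposition}

\begin{proof}
The strong Markov property is clearly sufficient. Conversely, the identity shows that $f=0$ a.s. implies $Qf=0$ a.s., so $Q$ is a self-consistent map on $L^\infty$. For a bounded open box $O$ with rational vertices, and $k\geq1$,
\[
\{Q\one_{\{\eta(O)<k\}}=0\}=\{\eta(O\cap S)\geq k\},\qquad\bigcup_k\{Q\one_{\{\eta(O)\geq k\}}=0\}=\{O\subset S\}.
\]
Since $S$ is the closure of its interior, these events generate $\sigma(S,\eta|_S)$. Every $Qf$ is measurable with respect to this $\sigma$-field. So it equals $\A$, and Corollary \ref{zeros} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}\textsc{Aksamit, A. and Li, L.} (2016). Projections, pseudo-stopping times and the immersion property. \textit{S\'em. Proba. XLVIII, Lecture Notes in Mathematics} \textbf{2168}. arXiv:1409.0298.

\bibitem{BY}\textsc{Br\'emaud, P. and Yor, M.} (1978). Changes of filtrations and of probability measures. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{45} 269--295.

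\bibitem{DM}\textsc{Dellacherie, C. and Meyer, P.A.} (1975, 1980). \textit{Probabilit\'es et potentiel}, Chapitres I--IV and V--VIII. Hermann, Paris.

\bibitem{DWW}\textsc{Dvoretzky, A., Wald, A. and Wolfowitz, J.} (1951). Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. \textit{Ann. Math. Statist.} \textbf{22} 1--21.

\bibitem{GK}\textsc{Gohberg, I.C. and Krein, M.G.} (1970). \textit{Theory and applications of Volterra operators in Hilbert space.} Amer. Math. Soc., Providence.

\bibitem{J}\textsc{Jeulin, T.} (1980). \textit{Semi-martingales et grossissement d'une filtration.} Lecture Notes in Mathematics \textbf{833}, Springer.

\bibitem{K}\textsc{Kardaras, C.} (2015). On the stochastic behaviour of optional processes up to random times. \textit{Ann. Appl. Probab.} \textbf{25} 429--464.

\bibitem{KM}\textsc{Knight, F.B. and Maisonneuve, B.} (1994). A characterization of stopping times. \textit{Ann. Probab.} \textbf{22} 1600--1606.

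\bibitem{L}\textsc{Lindenstrauss, J.} (1966). A short proof of Liapounoff's convexity theorem. \textit{J. Math. Mech.} \textbf{15} 971--972.

\bibitem{LP}\textsc{Lumer, G. and Phillips, R.S.} (1961). Dissipative operators in a Banach space. \textit{Pacific J. Math.} \textbf{11} 679--698.

\bibitem{N}\textsc{Nikeghbali, A.} (2007). Non-stopping times and stopping theorems. \textit{Stochastic Process. Appl.} \textbf{117} 457--475.

\bibitem{NY}\textsc{Nikeghbali, A. and Yor, M.} (2005). A definition and some characteristic properties of pseudo-stopping times. \textit{Ann. Probab.} \textbf{33} 1804--1824. (Our numbering follows arXiv:math/0406459.)

\bibitem{R}\textsc{Rota, G.-C.} (1964). Reynolds operators. \textit{Proc. Sympos. Appl. Math.} \textbf{16} 70--83.

\bibitem{TF}\textsc{Tarpey, T. and Flury, B.} (1996). Self-consistency: a fundamental concept in statistics. \textit{Statist. Sci.} \textbf{11} 229--243.

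\bibitem{W}\textsc{Williams, D.} (2002). A `non-stopping' time with the optional-stopping property. \textit{Bull. London Math. Soc.} \textbf{34} 610--612.

\end{thebibliography}
\end{document}
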